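\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lob}{\mathcal{L}}
\DeclareMathOperator{\ach}{arcosh}

\title{Hyperbolic distance matrix completion by reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Putinar and Vishwakarma proved that the chordal graphs are exactly the patterns on which hyperbolic distance data, realizable on every clique, always have a global realization. A short proof of this theorem is given, with the Cauchy--Schwarz inequality as its only prerequisite. A chordal graph is cut along a clique, and realizations of the two pieces are matched by reflections. On a nonchordal graph, an obstruction is built from three points of a geodesic. Neither argument changes the ambient space, so the theorem also holds in each fixed positive dimension.
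\end{abstract}

\maketitle

\section{Introduction}

Suppose that distances are prescribed along the edges of a finite graph, and that the distances within each clique can be realized by points of a given geometry. Can all the distances be realized at once? On the sphere this is a question about positive semidefinite matrices, and Grone, Johnson, S\'a, and Wolkowicz \cite{GJSW} showed that a positive answer is guaranteed precisely when the graph is chordal. The Euclidean version is due to Bakonyi and Johnson \cite{BJ}. In Lobachevsky space, fully specified distance data were characterized by Krein \cite{Krein}, and the chordal completion theorem was obtained recently by Putinar and Vishwakarma \cite{PV}. This note gives an elementary and self-contained proof of their theorem.

\subsection{The completion theorem and its earlier proof}

The only earlier proof that we know is the one in \cite[Section~5]{PV}. It fills in the missing entries one at a time. Two lemmas from \cite{GJSW} provide an order of insertion that keeps the graph chordal. For each entry, the span of a realized clique is shown to be nondegenerate, a linear isometry is constructed between two such spans, and this isometry is extended by Witt's theorem. The converse rests on a cycle that violates the triangle inequality, and the cliques are checked in three cases, the last by the hyperbolic law of cosines.

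We move points instead of choosing entries. One induction on the number of vertices replaces the sequence of chordal graphs, and the cut that it needs comes straight from the definition of chordality. One explicit reflection replaces the linear isometries and Witt's theorem. Since no span is formed, singular data need no attention. For the converse, we alter a single entry of a configuration that occupies two points. The whole proof is contained in Sections~\ref{S:prelim} and~\ref{S:gluing}.

\subsection{Antecedents of the method}

The individual ideas are classical, and our contribution is to combine them into a short proof of the hyperbolic theorem. That chordal graphs split along cliques is due to Dirac \cite{Dirac}. Matching congruent configurations point by point with reflections is the device behind the Cartan--Dieudonn\'e theorem; for spaces of constant curvature, see \cite[Chapter~I.2]{BH}. The closest arguments in completion theory glue two Gram representations along a clique by an orthogonal map, as in Laurent and Varvitsiotis \cite[Section~2.1]{LV}. See also \cite{Laurent} for completions of minimal rank, and \cite[Section~2]{JT} for a Euclidean version. Cycles whose data force points to coincide are the traditional obstructions in the positive semidefinite and Euclidean problems \cite{GJSW,BJ}. As in \cite{PV}, we send all vertices off the cycle to one point.

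\section{Main result}

We keep the terminology of \cite{PV}.

\begin{defn}[Lobachevsky space]
For a real Hilbert space $H$, the Lorentz form on $\R\oplus H$ is $[(\alpha,\xi),(\beta,\eta)]:=\alpha\beta-\langle\xi,\eta\rangle$. Lobachevsky space is
\[
\Lob(H):=\{(\alpha,\xi)\in\R\oplus H:\ \alpha^2-\|\xi\|^2=1,\ \alpha>0\},
\]
with the distance $\ach[p,q]$ between points $p$ and $q$.
\end{defn}

\begin{defn}[Realization and Lorentz-Gram completion]
Let $G=(V,E)$ be a simple graph, finite unless stated otherwise.
\begin{enumerate}
\item A \emph{partial symmetric matrix} $A$ with \emph{specification graph} $G$ consists of real numbers $a_{ij}=a_{ji}$, prescribed exactly when $i=j$ or $\{i,j\}\in E$. Its restriction to $W\subseteq V$ is written $A_W$. If $W$ is a clique, that is, a nonempty set of pairwise adjacent vertices, then $A_W$ is a \emph{clique submatrix}.
\item A \emph{realization} of $A$ in $\Lob(H)$ is a map $x:V\to\Lob(H)$ such that $[x_i,x_j]=a_{ij}$ for every prescribed entry. The full matrix $([x_i,x_j])_{i,j\in V}$ is then a \emph{Lorentz-Gram completion} of $A$. A fully specified matrix is \emph{Lorentz-Gram} if it has a realization in some $\Lob(H)$.
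\item The graph $G$ is \emph{chordal} if each of its induced cycles is a triangle.
\end{enumerate}
\end{defn}

\begin{utheorem}[Chordal completion]\label{T:main}
Let $G$ be a finite simple graph and $H$ a nonzero real Hilbert space. The following are equivalent.
\begin{enumerate}
\item $G$ is chordal.
\item Every partial symmetric matrix with specification graph $G$ whose clique submatrices are all Lorentz-Gram has a Lorentz-Gram completion.
\item Every partial symmetric matrix with specification graph $G$ whose clique submatrices are all realizable in $\Lob(H)$ is itself realizable in $\Lob(H)$.
\end{enumerate}
In particular, a partial symmetric matrix with chordal specification graph has a Lorentz-Gram completion if and only if its submatrices on the maximal cliques are Lorentz-Gram.
\end{utheorem}

The equivalence of (1) and (2), with the final assertion, is the theorem of Putinar and Vishwakarma \cite[Section~2.2]{PV}. Statement (3) is a refinement that the proof gives at no extra cost. The results of \cite{PV} on canonical completions and their distortion are not treated here.

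\section{Preliminaries}\label{S:prelim}

We need two standard facts about $\Lob(H)$.

\begin{lemma}\label{L:CS}
If $p,q\in\Lob(H)$, then $[p,q]\geq1$, with equality exactly when $p=q$.
\end{lemma}

\begin{proof}
Write $p=(\alpha,\xi)$ and $q=(\beta,\eta)$. In the Hilbert space $\R\oplus H$, the vectors $(1,\xi)$ and $(1,\eta)$ have norms $\alpha$ and $\beta$. The Cauchy--Schwarz inequality gives $1+\langle\xi,\eta\rangle\leq\alpha\beta$, with equality exactly when $\xi=\eta$.
\end{proof}

\begin{lemma}[Reflection in a bisector]\label{L:reflection}
For distinct $p,q\in\Lob(H)$, there is a map $\sigma:\Lob(H)\to\Lob(H)$ that preserves the Lorentz form, sends $p$ to $q$, and fixes every $z$ with $[z,p]=[z,q]$.
\end{lemma}

\begin{proof}
Put $w:=p-q$. Then $[w,w]=2[p,w]=2-2[p,q]$, which is nonzero by Lemma~\ref{L:CS}. Define
\[
\sigma(z):=z-2\,\frac{[z,w]}{[w,w]}\,w .
\]
Expanding gives $[\sigma(z),\sigma(z')]=[z,z']$. Also $\sigma(p)=p-w=q$, and $\sigma(z)=z$ when $[z,w]=0$. Finally, for $z\in\Lob(H)$ we have $[\sigma(z),\sigma(z)]=1$, so one of $\pm\sigma(z)$ lies in $\Lob(H)$. By Lemma~\ref{L:CS} it is not $-\sigma(z)$, since $[-\sigma(z),q]=-[z,p]<0$.
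\end{proof}

\section{Gluing and chordality}\label{S:gluing}

\subsection{Chordal completion by reflections}

We first show that realizations of the cliques can be assembled without leaving the space that contains them.

\begin{theorem}[Chordal existence]\label{T:existence}
Let $A$ have a finite chordal specification graph $G=(V,E)$. If every clique submatrix of $A$ is realizable in $\Lob(H)$, then so is $A$.
\end{theorem}

\begin{proof}
We use induction on $|V|$. If $G$ is complete, there is nothing to prove. Otherwise, take distinct nonadjacent vertices $u$ and $v$. Delete $u$ and its neighbours, and let $C$ be the vertex set of the component of $v$ in what remains. Let $S$ be the set of vertices outside $C$ that have a neighbour in $C$. Then $u$ is adjacent to every vertex of $S$ and to no vertex of $C$.

Any two distinct vertices $s,t\in S$ are adjacent. If they were not, a shortest $s$--$t$ path with interior in $C$ would form, together with $u$, an induced cycle of length at least four. Thus $A_S$ is fully specified.

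The sets $V\setminus C$ and $C\cup S$ omit $v$ and $u$, respectively, and they induce chordal graphs. By induction, $A_{V\setminus C}$ has a realization $x$ and $A_{C\cup S}$ has a realization $y$, both in $\Lob(H)$. Choose $y$ to agree with $x$ at as many vertices of $S$ as possible. Suppose that $y_s\neq x_s$ for some $s\in S$, and let $\sigma$ be the reflection of Lemma~\ref{L:reflection} that sends $y_s$ to $x_s$. For every $t\in S$ with $y_t=x_t$,
\[
[y_t,y_s]=a_{ts}=[x_t,x_s]=[y_t,x_s],
\]
so $\sigma$ fixes $y_t$. The realization $\sigma\circ y$ therefore keeps all these agreements and gains one at $s$, contrary to the choice of $y$.

Hence $x$ and $y$ agree on their common domain $S$, and together they define a map $V\to\Lob(H)$. This map realizes $A$, because every edge of $G$ lies within $V\setminus C$ or within $C\cup S$.
\end{proof}

\subsection{An obstruction on nonchordal graphs}

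A single matrix serves for all dimensions.

\begin{theorem}[Nonchordal obstruction]\label{T:obstruction}
If $G$ is not chordal, then some partial symmetric matrix with specification graph $G$ has all its clique submatrices realizable in $\Lob(\R)$, but has no Lorentz-Gram completion.
\end{theorem}

\begin{proof}
Let $v_1v_2\cdots v_kv_1$ be an induced cycle with $k\geq4$. In $\Lob(\R)$ take the points
\[
o:=(1,0),\qquad p:=(\sqrt2,1),\qquad q:=(\sqrt2,-1),
\]
so that $[p,o]=[q,o]$ and $[p,q]=3$. Let $x$ send the vertices of the cycle to $p$ and all other vertices to $o$. Prescribe $a_{ij}:=[x_i,x_j]$ on the diagonal and on all edges except $\{v_1,v_k\}$, where we set $a_{v_1v_k}:=3$.

A clique that does not contain both $v_1$ and $v_k$ is realized by $x$. A clique that contains both has no other vertex on the cycle, so it is realized by $x$ after $v_1$ is moved to $q$.

If $z$ realized $A$ in some Lobachevsky space, then the entries $a_{v_iv_{i+1}}=1$ for $1\leq i<k$ would force $z_{v_1}=\cdots=z_{v_k}$, by Lemma~\ref{L:CS}. This would give $3=[z_{v_1},z_{v_k}]=1$.
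\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:existence} gives (1)$\Rightarrow$(3). Let $n:=|V|$. A Lorentz-Gram matrix of order at most $n$ is realizable in $\Lob(\R^n)$, since the Hilbert space components of its realizing points span a space of dimension at most $n$. So Theorem~\ref{T:existence}, applied in $\Lob(\R^n)$, also gives (1)$\Rightarrow$(2). If (1) fails, then (2) and (3) fail by Theorem~\ref{T:obstruction}, as $\Lob(H)$ contains a copy of $\Lob(\R)$. The final assertion follows because realizations restrict to subsets and every clique lies in a maximal one.
\end{proof}

\section{Applications and ramifications}

The proof of Theorem~\ref{T:main} is complete. We close with two consequences.

\subsection{Minimal dimension}

For nonsingular data on a connected chordal graph, the canonical completion of \cite{PV} needs dimension $|V|-1$. The least dimension of a completion depends only on the cliques.

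\begin{proposition}
Let $A$ have a finite chordal specification graph and Lorentz-Gram clique submatrices. The least $d$ for which $A$ is realizable in $\Lob(\R^d)$ is the least $d$ for which all its clique submatrices are. If every clique has at most $\omega$ vertices, then $d\leq\omega-1$.
\end{proposition}

\begin{proof}
The first statement follows from Theorem~\ref{T:existence}. For the second, realize a clique and use Lemma~\ref{L:reflection}, if necessary, to move one of its points to $(1,0)$. The Hilbert space components of the other points span a space of dimension at most $\omega-1$.
\end{proof}

\subsection{Infinite chordal graphs}

A standard compactness argument settles the existence part of the question on infinite chordal graphs in \cite[Section~9.4]{PV}. No additional assumption is needed.

\begin{proposition}
Let $A$ have a chordal specification graph $G=(V,E)$ of any cardinality. If every finite clique submatrix of $A$ is Lorentz-Gram, then $A$ has a Lorentz-Gram completion.
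\end{proposition}

\begin{proof}
Realizations of the components of $G$ can be placed in the Lobachevsky space over a Hilbert direct sum, so we may assume that $G$ is connected. Fix a spanning tree $T$ with root $r$. Give each edge $\{i,j\}$ the length $\ach a_{ij}$, and let $d_T$ denote path length in $T$. By Tychonoff's theorem, the following product is compact:
\[
K:=\prod_{(i,j)\in V\times V}\{b\in\R:\ 1\leq b\leq\cosh d_T(i,j)\}.
\]
Let $F$ be the vertex set of a finite subtree containing $r$. Let $K_F$ consist of those $B=(b_{ij})\in K$ that on $F\times F$ are symmetric, agree with $A$, and make $(b_{ir}b_{jr}-b_{ij})_{i,j\in F}$ positive semidefinite. This set is closed.

It is also nonempty. By Theorem~\ref{T:main} and Lemma~\ref{L:reflection}, $A_F$ has a realization $x_i=(\alpha_i,\xi_i)$ with $x_r=(1,0)$. Put $b_{ij}:=[x_i,x_j]$ on $F\times F$ and $b_{ij}:=1$ elsewhere. Then $B\in K$ by the hyperbolic triangle inequality, and $b_{ir}b_{jr}-b_{ij}=\langle\xi_i,\xi_j\rangle$ for $i,j\in F$.

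Since $K_{F\cup F'}\subseteq K_F\cap K_{F'}$, compactness gives a $B$ lying in every $K_F$. The kernel $(b_{ir}b_{jr}-b_{ij})_{i,j\in V}$ is then positive semidefinite, so it equals $(\langle\eta_i,\eta_j\rangle)_{i,j\in V}$ for vectors $\eta_i$ in some real Hilbert space $H$. The points $z_i:=(b_{ir},\eta_i)$ satisfy $[z_i,z_j]=b_{ij}$. As $b_{ii}=1$ and $b_{ir}>0$, they lie in $\Lob(H)$, and they realize $A$.
\end{proof}

\end{document}
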